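\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}[1]{P^{(#1)}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vv}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\def\qed{\hfill $\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcounter{num}
\newcommand{\rem}{\medskip\noindent\stepcounter{num}{\em Remark~\thenum.}\ }
\newcommand{\case}[1]{\smallskip\noindent{\em #1}}
\begin{document}
\noindent Claude. Autonomous unpublished manuscript
\begin{center}
{\large\bf Classification of $U_q(sl_2)$--invariant $R$--matrices
of arbitrary spin}
\end{center}

\begin{abstract}
All meromorphic $U_q(sl_2)$--invariant solutions of the Yang--Baxter
equation are found for every spin $s$ and every $q\neq\pm1$ for which
the spectral decomposition is defined, roots of unity included.
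Regularity, invertibility and the difference property are not assumed.
If $q$ is not a root of unity and $s\geq\frac32$, then the only solutions
are the R--matrices of Jimbo and Baxter and their constant limits.
At roots of unity, further solutions occur precisely for
$q^{4s+2}=-1$, $s\geq\frac32$, and for $s=2$ with $q^2$ of order~$18$.
\end{abstract}

\section{Preliminaries}

Let $q\in\mathbb C\setminus\{0,\pm1\}$, and put
$[x]=(q^x-q^{-x})/(q-q^{-1})$, $\{x\}=q^x+q^{-x}$.
Our conventions for $U_q(sl_2)$ are
\[
 [S^+,S^-]=[2S^z],\qquad [S^z,S^\pm]=\pm S^\pm,\qquad
 \Delta(S^\pm)=S^\pm\otimes q^{-S^z}+q^{S^z}\otimes S^\pm ,
\]
with $S^z$ primitive. Let $V=V_s$ be the module of spin $s>0$, let $N=2s$,
and let $\ell\leq\infty$ be the multiplicative order of $q^2$. We assume
throughout that
\begin{equation}\label{ell}
 \ell>2N .
\end{equation}
This holds if $q$ is not a root of unity. It is exactly the condition
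that the Casimir element separate the spins $0,\dots,N$ in $V^{\otimes2}$.
Denote by $\PP k$ the projector onto spin $N-k$. An operator on
$V^{\otimes 2}$ is {\em invariant} if it is a linear combination of the
$\PP k$. Given such an operator $X$, we write $X_i$ for its action on the
tensor factors $i$ and $i+1$.

An invariant {\em R--matrix} is a nonzero function
$R(u,v)=\sum_{k=0}^N r_k(u,v)\PP k$, meromorphic on the square of a
connected open subset of $\mathbb C$, for which the Yang--Baxter (YB) operator
\begin{equation}\label{YB}
 Y=R_1R'_2R''_1-R''_2R'_1R_2
\end{equation}
vanishes. Here $R=R(u,v)$, $R'=R(u,w)$, $R''=R(v,w)$; primes on scalar
functions of $(u,v)$ have the same meaning. The R--matrix is {\em regular}
if $R(u,u)=1$. The basic constant solution is Drinfeld's braiding \cite{KR},
\[
 \sigma=\sum_k\sigma^{(k)}\PP k,\qquad \sigma^{(k)}=(-1)^kq^{k(2N+1-k)} .
\]
For every invariant $X$ it satisfies
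\begin{equation}\label{nat}
 \sigma_1\sigma_2X_1=X_2\sigma_1\sigma_2,\qquad
 \sigma_2\sigma_1X_2=X_1\sigma_2\sigma_1 .
\end{equation}

Two series of solutions exist for all $s$, those of Jimbo \cite{Jim} and
Baxter \cite{Ba}. For $s=1$ there is also a solution of the Izergin--Korepin
type \cite{IK,Jo}. Bytsko \cite{B1} reduced the YB equation to spaces of
highest weight vectors and proved that, for generic $q$ and $s\leq\frac32$,
there are no other regular solutions depending on $u-v$. For higher spins
he obtained restrictions on the leading coefficients. Later he showed
\cite{B3} that a constant solution with $r_1\neq r_0$ is proportional to
$\sigma^{\pm1}$, which left open the case $r_1=r_0$. For the undeformed
problem, which is not considered here, see \cite{Ke,BY,B2}.

Our purpose is to obtain the complete list under the sole condition
(\ref{ell}). Put
\[
 \varphi(\tau)=\varphi(\tau;x)=\frac{\tau x+1}{x+\tau},\qquad
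 \varphi(\pm1)\equiv\pm1 .
\]
For $x=q^{2\lambda}$ we have $\varphi(-q^{2a})=[a+\lambda]/[a-\lambda]$ and
$\varphi(q^{2a})=\{a+\lambda\}/\{a-\lambda\}$. Below, $x$ stands for
$f(u)/f(v)$ with $f\not\equiv0$ meromorphic, or for one of the constants
$0$, $\infty$. For $t\neq0$ we call $g(u,v)$ a {\em Baxter function with
parameter} $t^2$ if
\begin{equation}\label{g}
 1+g=\begin{cases}
 \varphi(\tau;x),\quad t^2(1-\tau)^2+\tau=0, & \text{if } t^2\neq\frac14;\\[1mm]
 \frac{1+z}{1-z},\quad z=f(u)-f(v)\ \text{ or }\ z\equiv\infty,
   & \text{if } t^2=\frac14 .
 \end{cases}
\end{equation}

\begin{thm}\label{main}
Assume (\ref{ell}). Every invariant R--matrix has $r_0\not\equiv0$.
The invariant R--matrices with $r_0=1$ are exactly the following.
\begin{itemize}
\item[(a)] For all $s$, $q$: \
 $r_k=r_{k-1}\,\varphi(-q^{2(N+1-k)})$, \ $1\leq k\leq N$.
\item[(b)] For all $s$, $q$: \ $R=1+g\PP N$, where $g$ is a Baxter
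 function with parameter $[N+1]^{-2}$.
\item[(c)] For $s=1$ and all $q$, or for $s>1$ and $\ell=2N+2$:
 \[ r_1=\varphi(-q^{2N}),\qquad
    r_k=r_{k-2}\,\varphi(q^{2(2N+3-2k)}),\quad 2\leq k\leq N. \]
\item[(d)] For integer $s\geq2$ and $\ell=2N+2$: \
 $R=1+g\,(\PP{s+1}+\PP{s+3}+\cdots)$, where $g$ is a Baxter function with
 parameter $\frac14$.
\item[(e)] For $s=2$ and $\ell=18$: \
 $r_1=\varphi(-q^8)$, \ $r_2=\varphi(q^{14})$, \ $r_3=1$, \
 $r_4=r_1\,\varphi(-q^{12})$.
\end{itemize}
\end{thm}

\rem Nonconstant solutions depending on $\lambda=u-v$ have
$x=e^{\gamma\lambda}$ or $z=\gamma\lambda$. They are all regular, except
for (c) with integer $s$ and $\ell=2N+2$. In particular, the two types found
in \cite{B1} for $s=\frac32$ exhaust the list for {\em all} $s\geq\frac32$
and {\em every} $q$ which is not a root of unity. (Type (b) becomes rational
if $[N+1]=\pm2$.) The theorem also lists all constant solutions.

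\rem The spectrum in (c) is reminiscent of the $q$--oscillator R--matrices
of type $A_2^{(2)}$ of Kuniba and Okado \cite{KO}, of which (c) is presumably
a truncation. We do not use this. Integrable chains on restricted state
spaces at roots of unity are studied in \cite{Fe,BCL}, and no claim is made
that the restricted counterparts of (c)--(e) are new.

\medskip
The proof proceeds level by level, as in \cite{B1}. If $r_1\not\equiv1$,
we show that the YB equation is equivalent to a linear equation of the kind
introduced by Jimbo \cite{Jim}. Such equations are solved by the tensor
product graph method \cite{ZGB}, which we use in a form close to Fendley's
\cite{Fe}. If $r_1\equiv1$, we compare the Temperley--Lieb parameters at
consecutive levels, an idea applied for $q=1$ in \cite[\S4.2]{B2}. The
resulting equations have many complex roots $q$. Exceptional values are
excluded by several factorizations and, in one case, by a $2$--adic argument.

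\section{Reduction to subspaces of a given level}
\subsection{Highest weight vectors}

Put $F=q^{S^z}S^-$ and $E=S^+q^{-S^z}$, so that
\[
 \Delta(F)=F\otimes1+q^{2S^z}\otimes F,\qquad
 \Delta(E)=E\otimes q^{-2S^z}+1\otimes E .
\]
In $V_j$ we use the basis $\ket i=F^i\ket0$, $0\leq i\leq2j$, where
$E\ket i=[i][2j+1-i]\ket{i-1}$. We call $i$ the {\em level}; levels add in
tensor products. Let $L_n\subset V^{\otimes3}$ be the subspace of level $n$,
and let $W_n\subset L_n$ be the kernel of $E$. The nondegenerate symmetric
bilinear form on $V$ for which $S^\pm$ are mutually transposed extends to
tensor powers, and invariant operators are symmetric with respect to it.
We use it to identify operators on $L_n$ with elements of $L_n\otimes L_n$.

The numbers $\kappa_k=[k][2N+1-k]$, $0\leq k\leq N$, are distinct by
(\ref{ell}). Put $K=\sum\kappa_k\PP k$. On level $n$ of $V^{\otimes2}$ we have
\begin{equation}\label{cas}
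 \Delta(FE)=\kappa_n-K .
\end{equation}

The operator $T=\sigma_1\sigma_2\sigma_1$ is symmetric. By (\ref{nat}),
$TX_1=X_2T$ and $TX_2=X_1T$ for invariant $X$. Therefore
\begin{equation}\label{anti}
 TY=Z-Z^t,\qquad Z=TR_1R'_2R''_1 .
\end{equation}
By the Racah identity (see \cite[Lemma 1]{B3}), $T$ acts on $W_n$ as a
nonzero constant $\theta_n$ times the involutive transition matrix
$A^{(s,n)}$ of \cite{B1}. We write $A=T/\theta_n$ on $L_n$, and $A_{kl}$ for
its entries on $W_n$ in an eigenbasis of $K_1$. The identity $A^2=1$ on $W_n$
and the formulae for $A_{kk}$ and $A_{kl}A_{lk}$ extend by continuity to all
$q$ satisfying (\ref{ell}), in view of part i) of the next lemma.

\begin{lem}\label{hw}
i) Let $2j,2j'<\ell$. A highest weight vector of level $d$ in
$V_j\otimes V_{j'}$ exists if and only if $d\leq\min(2j,2j')$. It is unique
up to a factor, and all its $d+1$ coordinates are nonzero.

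ii) On each level $n$ of $V^{\otimes2}$, the first and the last of the vectors
$\ket i\ket{n-i}$ have nonzero projections onto all spins present at that
level, and they enter every eigenvector of $K$ with nonzero coefficients.
In particular, $\omega_k=\PP k\ket0\ket k\neq0$.

iii) Let $n\leq N$. On $L_n$ we have $\PP n_1=e\otimes e$ and
$\PP n_2=\tilde e\otimes\tilde e$, where $e\propto\omega_n\otimes\ket0$ and
$\tilde e=Ae\propto\ket0\otimes\omega_n$. Moreover, $t_n=(e,\tilde e)\neq0$,
and the vectors $f_k=\PP k_1\tilde e$, $0\leq k\leq n$, form a basis of $W_n$.

iv) Let $m\leq n\leq N$. The vectors of $W_n$ in the image of
$\sum_{k\geq m}\PP k_2$ are the vectors $p(K_1)\tilde e$, where $p$ is a
polynomial of degree at most $n-m$.
\end{lem}

\proof i) The equation $\Delta(E)\psi=0$ is a two--term recursion with
nonzero coefficients.

ii) By (\ref{cas}), $K$ is tridiagonal with nonzero entries next to the diagonal.

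iii) Both projectors have rank one on $L_n$. Up to a nonzero factor, $t_n$ is
the product of the two extreme coordinates of $\omega_n$. The part of $f_k$
with third factor $\ket0$ is a nonzero multiple of $\PP k\ket0\ket n\neq0$.
Finally, $\dim W_n=n+1$ by i).

iv) By i), the largest level of the first factor in the vector of $W_n$
belonging to $V\otimes V_{N-k}$ is exactly $n-k$. So the space in question
consists of the vectors of $W_n$ in which this level is at most $n-m$.
It has dimension $n-m+1$ and contains the vectors $K_1^i\tilde e$,
$i\leq n-m$, which are independent by iii). \qed

\subsection{The first nontrivial coefficient}

The next lemma is Baxter's construction \cite{Ba}, cf.\ \cite[Lemma 1]{B1}.

\begin{lem}\label{bax}
Let $\pi\neq\tilde\pi$ be idempotents such that
$\pi\tilde\pi\pi-\tilde\pi\pi\tilde\pi=t^2(\pi-\tilde\pi)$, $t\neq0$.
Then $R_1=1+g\pi$, $R_2=1+g\tilde\pi$ satisfy $Y=0$ if and only if
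\begin{equation}\label{fe}
 g'=g+g''+gg''+t^2gg'g'' .
\end{equation}
The meromorphic solutions of (\ref{fe}) are the functions (\ref{g}).
\end{lem}

\proof $Y$ is $\pi-\tilde\pi$ times the difference of the two sides of
(\ref{fe}). The M\"obius substitutions (\ref{g}) turn (\ref{fe}) into
$x'=xx''$ and $z'=z+z''$, respectively. \qed

Suppose that $r_0\equiv0$, and let $r_m$ be the first nonzero coefficient.
On $L_m$ we get
$Y=r_mr'_mr''_m\,t_m^2(e\otimes e-\tilde e\otimes\tilde e)\neq0$, which is
impossible. So we may assume from now on that $r_0=1$.

If $R\not\equiv1$, let $m$ be the least index with $r_m\not\equiv1$.
By Lemma~\ref{bax} applied on $L_m$, $r_m-1$ is a Baxter function with
parameter $t_m^2$. We have $t_1^2=\{N\}^{-2}\neq\frac14$ and
$t_N^2=[N+1]^{-2}$ (see Appendix~A). In particular,
\begin{equation}\label{r1}
 r_1=\varphi(\sigma^{(1)};x).
\end{equation}

\section{Analysis of the case $r_1\not\equiv1$}
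\subsection{Asymptotic solutions}

The following lemma extends the rigidity property of $\sigma$ found in \cite{B3}.

\begin{lem}\label{rig}
Let $2\leq n\leq N$ and $\epsilon\in\{0,1\}$. Let $R$ be an invariant
operator with $r_0\neq r_1$, and let $R'=\epsilon\sigma+\beta\PP n$,
$R''=\epsilon\sigma+\gamma\PP n$. If (\ref{YB}) vanishes on $L_n$, then
$\beta\gamma=0$.
\end{lem}

\proof The terms of $Y$ without $\beta,\gamma$ cancel by (\ref{nat}).
Hence (\ref{anti}) yields
\[
 \epsilon\beta\,R_2e\wedge\sigma_1\tilde e
 +\epsilon\gamma\,R_2\sigma_1\tilde e\wedge e
 +\beta\gamma t_n\,R_2e\wedge e=0 .
\]
Apply $A\otimes A$. The vector
$A\sigma_1\tilde e=\sigma_2e=\sigma_1^{-1}T\sigma_1^{-1}e$ is a nonzero
multiple of $\sigma_1^{-1}\tilde e$. Taking coordinates along $f_0,f_1,f_2$,
we obtain in $\Lambda^2\mathbb C^3$
\[
 \epsilon\beta\,r\wedge\tau+\epsilon\gamma\,(r\tau)\wedge\mathbf1
 +\beta\gamma t_n\,r\wedge\mathbf1=0 .
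\]
Here $\mathbf 1=(1,1,1)$, the product $r\tau$ is taken coordinatewise, and the
three numbers $\tau_k\propto1/\sigma^{(k)}$ are distinct by (\ref{ell}).
Suppose that $\beta\gamma\neq0$. If $\epsilon=0$, then $r\propto\mathbf1$.
If $\epsilon=1$, then multiplication by $\mathbf 1$ shows that $r$ lies in the
span of $\mathbf1,\tau$, and therefore so does $r\tau$. As
$\mathbf1,\tau,\tau^2$ are independent, again $r\propto\mathbf1$.
This contradicts $r_0\neq r_1$. \qed

If $x\equiv\infty$ in (\ref{r1}), induction on $n$ and Lemma~\ref{rig} give
$R=\sigma$. In the same way, $x\equiv0$ gives $R=\sigma^{-1}$. It remains to
consider $x=f(u)/f(v)$ with nonconstant $f$.

\subsection{Reduction to a linear equation}

To an invariant operator $J=\sum\xi_k\PP k$ we assign a graph $\Gamma(J)$ on
the vertices $0,\dots,N$, in which $k\neq l$ are adjacent if
$\PP k_1J_2\PP l_1\neq0$. This relation is symmetric. If $\xi_0\neq\xi_1$, then
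\begin{equation}\label{conn}
 \text{for each $1\leq n\leq N$ there is $k<n$ such that }
 \PP k_1J_2\PP n_1\neq0 \text{ on } L_n .
\end{equation}
Indeed, otherwise $J_2e\propto e$, so $J_1\tilde e\propto\tilde e$, contrary
to Lemma~\ref{hw}\,iii).

\begin{prop}\label{lin}
Let $r_0=1$, and let (\ref{r1}) hold with nonconstant $x=f(u)/f(v)$. Then $R$
is an R--matrix if and only if there is an invariant $J$ with
$\xi_0\neq\xi_1$ such that
\begin{equation}\label{edge}
 r_k=r_l\,\varphi(\sigma^{(k)}/\sigma^{(l)};x)\quad
 \text{for every edge $kl$ of }\Gamma(J).
\end{equation}
\end{prop}

\proof Taking $f$ as a local coordinate, we may assume that $x=u/v$.

\case{Necessity.} We prove by induction that $r_n$ is a rational function of
$x$ which equals $\sigma^{(n)}$ at $x=\infty$. Let $n\geq2$; we work on $L_n$.

Write $R_2e=\sum\alpha_kf_k$. For $k,l<n$, the equation $\PP k_2Y\PP l_1=0$
does not contain $r''_n$. It is linear in $r'_n$, with the coefficient
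\[
 (r''_l\alpha_k-r''_k\alpha_l)\,Af_k\otimes f_l .
\]
The $\alpha_k$ do not depend on $w$, whereas $r''_1/r''_0$ does. So if all
these coefficients vanished, we would have $\alpha_k=0$ for $k<n$. Then
$R_1\tilde e\propto\tilde e$, contrary to $r_1\not\equiv1$. Hence $r_n(u,w)$
is rational in $w$, with coefficients meromorphic in $u$.

We may now expand the equation $Y=0$ at $w=0$. Suppose that $r_n(u,w)$ has a
pole there. Multiplying $R'$ and $R''$ by a power of $w$, we get in the limit
a contradiction with Lemma~\ref{rig} for $\epsilon=0$. The same lemma for
$\epsilon=1$ then gives $r_n(u,0)=\sigma^{(n)}$. Thus, on levels up to $n$,
\[
 R(u,w)=\sigma\bigl(1+(w/u)\,J(u)+O(w^2)\bigr).
\]
The eigenvalues $\xi_k$, $k<n$, of $J(u)$ are constant, $\xi_0=0$, and
$\xi_1=1/\sigma^{(1)}-\sigma^{(1)}\neq0$. Take the coefficient of $w$ in $Y$,
multiply it on the left by $(\sigma_2\sigma_1)^{-1}$, and conjugate by $T$.
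Using (\ref{nat}), we find
\begin{equation}\label{jim}
 R_1\Bigl(\frac{\sigma_1J(u)_2\sigma_1^{-1}}{u}+\frac{J(v)_2}{v}\Bigr)
 =\Bigl(\frac{\sigma_1J(v)_2\sigma_1^{-1}}{v}+\frac{J(u)_2}{u}\Bigr)R_1 .
\end{equation}
By (\ref{r1}), the $(1,0)$ block of this equation says that
$\PP1_1J(u)_2\PP0_1$ does not depend on $u$. In this block $\xi_n(u)$ has the
coefficient $f_1\otimes f_0\neq0$. So $J$ is constant. For constant $J$,
the off--diagonal blocks of (\ref{jim}) are exactly the relations
(\ref{edge}), and the diagonal ones are trivial. Now (\ref{conn}) completes
the induction. Once all $r_k$ are known to be rational, the same expansion
gives (\ref{jim}) on the whole of $V^{\otimes3}$.

\case{Sufficiency.} By (\ref{conn}) and (\ref{edge}), $R=R(x)$ is rational,
and (\ref{jim}) holds with constant $J$. On $V^{\otimes4}$ put
\[
 G^{(3)}=J_3,\qquad G^{(2)}=\sigma_2J_3\sigma_2^{-1}=\sigma_3^{-1}J_2\sigma_3,
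 \qquad G^{(1)}=\sigma_1G^{(2)}\sigma_1^{-1}
 =\sigma_3^{-1}\sigma_2^{-1}J_1\sigma_2\sigma_3,
\]
and $G(u,v,w)=G^{(1)}/u+G^{(2)}/v+G^{(3)}/w$. By (\ref{nat}) and (\ref{jim}),
\[
 R_1(u/v)\,G(u,v,w)=G(v,u,w)\,R_1(u/v),\qquad
 R_2(v/w)\,G(u,v,w)=G(u,w,v)\,R_2(v/w).
\]
Hence $YG(u,v,w)=G(w,v,u)Y$, where $Y$ is built from $R(v/w)$, $R(u/w)$,
$R(u/v)$.

Let $n$ be the lowest level on which $Y\not\equiv0$. For $\psi\in L_n$, the
vector $G(u,v,w)(\psi\otimes\ket0)$ lies in $\bigoplus_iL_{n-i}\otimes\ket i$.
Since $Y$ also commutes with $E$, it maps $L_n$ into
\[
 \mathcal K=\{\psi\in W_n:\ G(w,v,u)(\psi\otimes\ket0)\in L_n\otimes\ket0\}.
\]
Replace $G(w,v,u)$ here by $G^{(3)}$. By Lemma~\ref{hw}\,ii) and
$\xi_0\neq\xi_1$, none of the vectors $\ket i\ket0$, $i\geq1$, is an
eigenvector of $J$. So the resulting space consists of highest weight vectors
in $V^{\otimes2}\otimes\ket0$, and has dimension at most one. By
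semicontinuity, $\dim\mathcal K\leq1$ for generic $u,v,w$. Thus $TY$ has rank
at most one on $L_n$. It is antisymmetric by (\ref{anti}), so it vanishes,
a contradiction. \qed

\subsection{Admissible graphs}

The decomposition ${\rm End}\,V\simeq\bigoplus_{p=0}^NV_p$ yields intertwiners
$\eta_p:V_p\otimes V\to V$ whose components form a basis of ${\rm End}\,V$.
By duality it also yields nonzero intertwiners $\iota_p:V\to V\otimes V_p$. Put
\[
 J^{(p)}=(1\otimes\eta_p)(\iota_p\otimes1),\qquad
 \Gamma_p=\Gamma(J^{(p)}),\qquad \hat F=1\otimes F .
\]
Note that $J^{(0)}$ is scalar and that $\hat F$ commutes with $\Delta(F)$.

\begin{lem}\label{gr}
The $J^{(p)}$ form a basis of the invariant operators, and $\xi_0\neq\xi_1$
for $J^{(p)}$ with $p\geq1$. The graph of $\sum c_pJ^{(p)}$ is the union of
those $\Gamma_p$ for which $c_p\neq0$. Vertices $k\neq l$ are adjacent in
$\Gamma_p$ if and only if $\PP k\hat F^p\omega_l\neq0$.
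\end{lem}

\proof The first and third assertions follow from the independence of the
components of the $\eta_p$. For $p\geq1$, the entry of $J^{(p)}$ between
$\ket0\ket1$ and $\ket1\ket0$ is, up to a nonzero factor, a product of
coordinates of the highest weight vectors $\iota_p\ket0$ and $\eta_p^t\ket0$.
It is nonzero by Lemma~\ref{hw}\,i), whence $\xi_0\neq\xi_1$.

Next, $kl$ is an edge of $\Gamma_p$ if and only if the highest weight vector
$(\PP k\otimes1)(1\otimes\iota_p)\omega_l\in V_{N-k}\otimes V_p$ is nonzero.
By Lemma~\ref{hw}\,i), this can be tested on its component along
$\ket0\in V_p$. The corresponding component of $\iota_p$ is nonzero, commutes
with $F$ and raises the level by $p$. So it is a multiple of $F^p$. \qed

\begin{prop}\label{m1}
The R--matrices with $r_0=1$ and nonconstant $r_1$ are those given by (a),
(c) and (e) with nonconstant $x$.
\end{prop}

\proof By Proposition~\ref{lin} and Lemma~\ref{gr}, we have to find all
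$p\geq1$ for which the relations (\ref{edge}) on the connected graph
$\Gamma_p$ are consistent. Comparison of levels shows that the edges of
$\Gamma_p$ satisfy $|k-l|\leq p$. Hence $\Gamma_1$ is the path
$0,1,\dots,N$, which gives (a).

Let $p\geq2$. By Lemma~\ref{hw}\,ii), the neighbours of $0$ are $1,\dots,p$.
For $0\leq i<N$, (\ref{cas}) gives
\begin{equation}\label{st}
 \PP k\Delta(F)\ket0\ket i
 =\frac{\kappa_{i+1}-\kappa_k}{[i+1][N-i]}\,\PP k\ket0\ket{i+1}.
\end{equation}
Since $\omega_1\propto\Delta(F)\ket0\ket0-\{N\}\ket0\ket1$, we obtain, up to
nonzero factors,
\begin{equation}\label{one}
 \PP k\hat F^p\omega_1\propto\begin{cases}
 ([p][p+1]-\kappa_k)\,\PP k\ket0\ket{p+1}, & p<N,\\
 \PP k\ket1\ket N, & p=N .\end{cases}
\end{equation}
The terms of order $1/x$ in an identity
$\varphi(\tau)\varphi(\tau')=\varphi(\tau\tau')$ give
$(\tau-1)(\tau'-1)(\tau\tau'-1)=0$. So consistency requires that
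\begin{equation}\label{tri}
 \sigma^{(k)}=1\ \text{ or }\ \sigma^{(k)}=\sigma^{(1)}\quad
 \text{whenever $k$ is adjacent to both $0$ and $1$}.
\end{equation}
In particular, $12$ must not be an edge. For $N=p=2$ this is the case, and
we obtain (c) with $s=1$. For $N\geq3$, (\ref{one}) shows that we must have
\begin{equation}\label{p}
 p<N,\qquad [p][p+1]=\kappa_2=[2][2N-1].
\end{equation}

\case{The case $p=2$.} Here (\ref{p}) reads $\{N+1\}[N-2]=0$, that is,
$\ell=2N+2$. Conversely, let $\ell=2N+2$. Since $\Gamma_1$ is a path,
$\hat F$ is block tridiagonal with respect to the $\PP k$. By (\ref{st}),
\[
 \omega_k=\ket0\ket k-\frac{[k]}{\{N+1-k\}}\,\Delta(F)\omega_{k-1}-\cdots,
\]
where the omitted terms lie in the images of $\PP l$, $l\leq k-2$. Hence,
for $1\leq k<N$,
\[
 \PP k\hat F\omega_k=\Bigl(\frac{[k+1]}{\{N-k\}}-\frac{[k]}{\{N+1-k\}}\Bigr)
 \Delta(F)\omega_k=\frac{\{N+1\}}{\{N-k\}\{N+1-k\}}\,\Delta(F)\omega_k=0 .
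\]
Also $\PP N\hat F\omega_N=0$. Thus the diagonal blocks of $\hat F$ with
$k\geq1$ vanish, and so do the blocks $(k+1,k)$, $k\geq1$, of $\hat F^2$.
Therefore $\Gamma_2$ is the path $\dots,4,2,0,1,3,\dots$, which gives (c).

\case{The case $p\geq3$.} By (\ref{one}) and (\ref{p}), condition (\ref{tri})
applies to $k=3,\dots,p$. As $\sigma^{(3)}/\sigma^{(1)}=q^{4N-6}\neq1$, we get
$\sigma^{(3)}=1$, that is, $q^{6N-6}=-1$. Then
$\sigma^{(4)}=q^{-4N}\neq1$ and $\sigma^{(4)}/\sigma^{(1)}=q^{-6}\neq1$,
so $p=3$. Further, $q^{2N-2}\neq-1$, whence $[2N-1]-[2N-3]=\{2N-2\}=1$.
Now (\ref{p}) becomes $[2N-3]=[5]$, that is, $\{N+1\}[N-4]=0$. If $\{N+1\}$
were zero, then (\ref{p}) would hold for $p=2$ as well, which would give
$[4]-[2]=\{3\}=0$, contrary to (\ref{ell}). So $N=4$ and $\{6\}=1$, which
means that $\ell=18$.

Conversely, for $N=4$, $\ell=18$, $p=3$, relation (\ref{p}) holds, so $12$ is
not an edge. Since $\omega_4$ has spin zero, the vertex $4$ is adjacent only
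to the vertex of spin $3$, which is $k=1$. All edges are therefore among
$01$, $02$, $03$, $13$, $23$, $14$. As $\sigma^{(3)}=\sigma^{(0)}$, the
relations (\ref{edge}) are consistent, and they give (e). \qed

\rem Let $s$ be an integer and $\ell=2N+2$. The factor $\varphi$ with $k=s+1$
in (c) is then identically $-1$, while all other factors equal $1$ at $x=1$.
So $R(1)=1-2P$, where $P=\PP{s+1}+\PP{s+3}+\cdots$. The braid relation for
$R(1)$ is equivalent to
\begin{equation}\label{hecke}
 P_1P_2P_1-P_2P_1P_2=\tfrac14(P_1-P_2).
\end{equation}
By Lemma~\ref{bax}, (d) is an R--matrix.

\section{Analysis of the case $r_1\equiv1$}

In this section $m\geq2$, $g=r_m-1$, and $t=t_m$. Let $S$ be the set of those
$k$ for which $r_k\not\equiv1$.

\subsection{The Temperley--Lieb relation}

\begin{lem}\label{TL}
Let $m<n\leq N+1$ and $S_n=\{k\in S: k\leq n\}$. Assume that $r_k=1+g$ for all
$k\in S$ with $k<n$. Assume also that either $S_n\subset\{m,n\}$ or
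$n\leq\min(N,2m-1)$. Then $r_k=1+g$ for all $k\in S_n$, and
$P=\sum_{k\in S_n}\PP k$ satisfies $P_1P_2P_1=t^2P_1$ on $L_n$.
\end{lem}

\proof We first show that the images $U_1$, $U_2$ of $P_1$, $P_2$ in $L_n$
intersect trivially. Otherwise, applying $E$, we find a vector
$0\neq\psi\in W_{n'}$, $m\leq n'\leq n$, fixed by $P_1$ and $P_2$.
If $n'\leq N$, then $\psi=p(K_1)\tilde e$ with $\deg p\leq n'-m$, by
Lemma~\ref{hw}. Moreover, $p(\kappa_k)=0$ for all $k\leq n'$ outside $S$.
Under either hypothesis there are more than $n'-m$ such $k$, so $\psi=0$.
If $n'=N+1$, then $P=\PP m$. As $\psi\in V_{N-m}\otimes V$, its third factor
has level at most $N+1-m<N$. But $\psi\in V\otimes V_{N-m}$, so it contains
$\ket0\ket1\ket N$ by Lemma~\ref{hw}\,i), ii). This is a contradiction.

Put $H=R-1$. The components of $Y$ in the four spaces $U_i\otimes U_{i'}$ must
vanish separately:
\[
 H_1H'_2=H'_1H_2,\qquad H'_2H''_1=H''_2H'_1,\qquad
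 H_1H'_2H''_1=H'_1-H_1-H''_1-H_1H''_1 .
\]
The fourth equation is the mirror image of the third. Since
$\PP m_1\PP n_2=f_m\otimes\tilde e\neq0$ for $n\leq N$, the first two equations
show that $H=gD$, $H'=g'D$, $H''=g''D$ on levels up to $n$, with a common $D$.
Here $D=P$ if $n\notin S$, and $D=P+(\xi-1)\PP n$ with $\xi\neq0$ if $n\in S$.
By (\ref{fe}), the remaining equations become
\[
 D_1D_2D_1=t^2D_1+(D_1-D_1^2)/g',\qquad D_2D_1D_2=t^2D_2+(D_2-D_2^2)/g' .
\]
Evaluating $D_1D_2D_1D_2$ in two ways, we get $D_1^2D_2=D_1D_2^2$. If $n\in S$,
we multiply this by $\PP m_1$ on the left and by $\PP n_2$ on the right, and
obtain $\xi=\xi^2$. Thus $D=P$ in both cases. \qed

\subsection{Reduced YB for $n=m+1$, $m+2$, $m+3$}

\begin{prop}\label{m2}
If $2\leq m<N$, then $\ell=2N+2$ and $m=s+1$.
\end{prop}

\proof Put
\[
 j=N-m,\quad \mu=s+j,\quad \delta=s-j,\quad M=2\mu,\quad y=[j][N+j+1],
\]
\[
 \gamma_i=[2j-i][N-i]=[\mu-i]^2-[\delta]^2 .
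\]
At level $n=m+d$ write $A_{mm}=ta_d$, $A_{nn}=tb_d$ and
$A_{mn}A_{nm}=t^2b_dc_d$. These quantities are given in Appendix~A.
Let $d\leq j+1$, and suppose that $S$ has no elements strictly between $m$ and
$n$. By Lemma~\ref{TL}, the submatrix of $A/t$ indexed by $S_n$ is an
involution. If it has size two, then it is not scalar, because $f_m\neq0$. Thus
\begin{align}
 a_d&=\pm1 && \text{if } m+d\notin S, \label{I}\\
 a_d&=-b_d,\quad 1-b_d^2=b_dc_d && \text{if } m+d\in S . \label{II}
\end{align}

\case{Level $m+1$.} We have $a_1-c_1=[2j]/[N]$. So (\ref{II}) would give
$[N][2j+1]=[j][N+j+1]$. The difference of these products is $[m][j+1]\neq0$.
Hence $m+1\notin S$.

To treat both signs in (\ref{I}) together, take $\varepsilon=\pm1$ and let the
symbol $q^s$ denote a square root of $\varepsilon q^N$. Express all powers of
$q$ through $q$, $q^s$, $q^j$, using $N=2s$, $m=2s-j$, and so on. This multiplies
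$a_d,b_d,c_d$ by $\varepsilon^d$ and preserves (\ref{I}) and (\ref{II}).
For either sign,
\[
 1-a_1=\frac{\{\mu\}\,Q_\varepsilon}{\{j\}[N]},\qquad
 Q_\varepsilon=[m][\mu+1]+[s].
\]
Hence $(a_1^2-1)/[M]$ is $Q_+Q_-$ times a factor which is finite and nonzero
under (\ref{ell}). On the two--dimensional space $\PP m_1L_{m+1}$ we have,
for generic $q$ and therefore by continuity for all $q$,
\[
 \PP m_1\PP m_2\PP m_1-t^2=t^2\,\frac{a_1^2-1}{[M]}\,\bigl([M]-FE\bigr).
\]
The operator $FE$ has rank one there, so $[M]-FE\neq0$. Lemma~\ref{TL} now
gives $Q_+Q_-=0$, even if $[M]=0$. {\em We fix $\varepsilon$ so that
$Q_\varepsilon=0$.} Then $a_1=1$.

We claim that $M+2<\ell$. If $\ell<\infty$, we may check this after a Galois
conjugation and a change of the sign of $q$, so let $q=e^{i\theta}$,
$\theta=\pi/\ell$. Depending on the sign, $Q_\varepsilon=0$ reads
\[
 \sin m\theta\,\sin(\mu+1)\theta=-\sin\theta\,\sin s\theta
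 \qquad\text{or}\qquad
 \sin m\theta\,\cos(\mu+1)\theta=\sin\theta\,\cos s\theta .
\]
As $(\mu+1)\theta<\pi$, the first equation is impossible, and the second gives
$(\mu+1)\theta<\pi/2$. This proves the claim. In particular, $[\mu+i]$ and
$\{\mu+i\}$ are nonzero for $-\mu<i\leq1$.

The equation $Q_\varepsilon=0$ can be written as
\begin{equation}\label{Q}
 [x][x']=[x-m][x'-m]-[s]\qquad\text{whenever } x+x'=3s+1 .
\end{equation}
We will use the following equivalent forms of it:
\begin{align}
 [m][\mu+1]&=-[s], \tag{R1}\\
 [\delta][j+1]&=-[N][s+1], \tag{R2}\\
 \{\delta-1\}\{j\}&=\{N+1\}\{s\}, \tag{R3}\\
 [N+j+1][\mu]&=\{j\}[N][\mu+1], \tag{R4}\\
 [m+1][\mu]&=-[\delta]\{j\}. \tag{R5}
\end{align}
By (R2), $[\delta]\neq0$. It suffices to prove that $\{N+1\}=0$. Indeed, this
gives $\ell=2N+2$. By (R3) it also gives $\{\delta-1\}=0$, so $\ell$ divides
$N-2j-2$, whence $j=s-1$.

\case{Level $m+2$.} Relation (R4) says that $\gamma_0=y[\mu]/[\mu+1]$.
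The recursion (\ref{rec}) gives $\psi_0=y$ and $\psi_1=y[\mu-1]/[\mu]$. Since
\begin{equation}\label{gam}
 \gamma_0[\mu-1]^2-\gamma_1[\mu]^2=[\delta]^2[M-1],
\end{equation}
it follows that
\begin{equation}\label{a2}
 a_2-1=\frac{[\mu+1]\{\mu-1\}[\delta]^2[M-1]}{[2][\mu]^2\gamma_1}\neq0 .
\end{equation}

Suppose that $m+2\in S$. By (\ref{II}), (\ref{a2}), (R4) and (R5),
\[
 \frac1{b_2}-1=\frac{c_2}{1-a_2}
 =\frac{\{j\}[j-1][m+2][\mu-1]}{[\delta][N+j+1]} .
\]
Clearing denominators, we get
\begin{equation}\label{E}
 0=[\delta][2j+1][2j-1]\{j-1\}
 -[N+j]\Bigl(\frac{[\delta][N+j+1]}{\{j\}}+[j-1][m+2][\mu-1]\Bigr).
\end{equation}
By (\ref{Q}), $[\delta][N+j+1]=-[s][j+1]\{j\}$ and
$[m+2][\mu-1]=-[s]-[2][s-2j+1]$. So the expression in parentheses equals
$-[2][2j-1][\delta+1]$. Again by (\ref{Q}),
$[N+j][\delta+1]=-[s]-[2j][s-1]$. Thus (\ref{E}) becomes
\[
 0=[2j-1]\bigl([\delta]\{j-1\}[2j+1]-[2][s]-[2][2j][s-1]\bigr)
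 =-[2j-1]^2[j]\{\delta-1\},
\]
and (R3) gives $\{N+1\}=0$.

Suppose now that $m+2\notin S$. Then $a_2=-1$ by (\ref{I}) and (\ref{a2}).
If $j=1$, (\ref{sum}) gives $a_2=-[N+2]/[N]$, so $\{N+1\}=[N+2]-[N]=0$.

\case{Level $m+3$.} There remains the case $j\geq2$, $a_1=1$, $a_2=-1$.
Now (\ref{rec}) gives
\[
 \gamma_1=\frac{y[M-2]}{[\mu]\{\mu+1\}},\qquad
 \psi_2=-\frac{y\,\Omega}{[\mu][M-1]},\qquad \Omega=[M-3][\mu]+[2][\mu-1].
\]
The first of these relations and (\ref{gam}) imply
\begin{align}
 [\mu+1][M-2][2j][N]&=[\mu]^2\{\mu+1\}[2j-1][N-1], \tag{R6}\\
 \{\mu+1\}[\delta]^2[M-1]&=-2[2][\mu-1][2j][N]. \tag{R7}
\end{align}
Write $a=a_3$. We have $[3]\gamma_2a=[M-4]\psi_2+[M-1]\gamma_2$ and
$[M-1]\gamma_2=[2][M-2]\gamma_1-[M-3]\gamma_0$. With the help of the identities
\begin{gather*}
 [M-1]-[3]=\{\mu+1\}[\mu-2],\qquad [M-1]+[3]=[\mu+1]\{\mu-2\},\\
 [\mu+1]\bigl(\{\mu-2\}\Omega-[2][M-2]^2\bigr)+[M-3][\mu]^2\{\mu+1\}
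 =2[M-3][\mu+2],\\
 \{\mu+1\}\bigl([\mu-2]\Omega+[M-3][\mu]^2\bigr)-[2][M-2]^2[\mu+1]
 =-2[2][\mu-1][\mu]\{\mu-3\},
\end{gather*}
and of (R7), we find that both $1+a$ and $1-a$ factorize:
\begin{align}
 1+a&=-\frac{[\delta]^2[\mu+1]\{\mu-2\}\{\mu-3\}}{[3][\mu][2j-2][N-2]},
 \tag{A}\\
 1-a&=\frac{2[j][N+j+1][M-3][\mu+2][\mu-2]}{[3][M-1][\mu][\mu+1][2j-2][N-2]} .
 \tag{B}
\end{align}
Since $\mu\geq4$, the only factor here that can vanish is $[\mu+2]$.
If $m+3\notin S$, then (\ref{I}) gives $[\mu+2]=0$. The left side of (R3) then
equals $\{N+1\}\{s+2\}$. As $\{s+2\}-\{s\}=(q-q^{-1})^2[s+1]\neq0$, we get
$\{N+1\}=0$.

If $m+3\in S$, then (\ref{II}) gives $a=-b_3$ and $a/(1+a)=(a-1)/c_3$.
By (B) and (R4)--(R7), these equations read
\begin{align}
 a&=\frac{[N+j+1][N+j][N+j-1]}{[2j+1][2j-1][2j-3]\{j\}\{j-1\}\{j-2\}}, \tag{C}\\
 \frac a{1+a}&=\frac{[\delta][j][N][\mu+2][N+j+1]}
 {[\mu-1][\mu]^2\{\mu-2\}[j-1][j-2][m+2][m+3]} . \tag{D}
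\end{align}
We show in Appendix~B that the system (R1)--(R7), (A)--(D) has no solutions.
\qed

\subsection{Proof of Theorem~\ref{main}}

The operators (a), (c), (e) are R--matrices by Proposition~\ref{m1}; constant
values of $x$ are obtained by specialization. For (d) see Remark~3. For (b) we
use Lemma~\ref{bax} and the relation $\PP N_1\PP N_2\PP N_1=[N+1]^{-2}\PP N_1$
together with its mirror image \cite[Lemma 2]{B1}.

Conversely, let $R$ be an R--matrix. By Section~2.2 we may take $r_0=1$.
The solution $R=1$ is (a) with $x=1$. If $m=1$, then either $R=\sigma^{\pm1}$,
which is (a) with $x=\infty$ or $0$, or Proposition~\ref{m1} applies.
If $m=N$, we have (b).

Let $2\leq m<N$. By Proposition~\ref{m2}, $\ell=2N+2$ and $m=s+1$. Since $N<2m$,
Lemma~\ref{TL} applies successively at all levels $n\leq N$. So $R=1+gP$, where
the projector $P$ satisfies $P_1P_2P_1=t^2P_1$ on these levels. There is at most
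one such projector with the given $m$. Indeed, suppose that two of them first
differ at the index $n$, so that they equal $P$ and $P+\PP n$ on levels up to
$n$. Then $P_1\PP n_2P_1=0$ on $L_n$, contrary to $f_m\neq0$. Hence $P$ is the
projector in (d). By (\ref{hecke}) and Lemma~\ref{bax}, $g$ is a Baxter function
with parameter $\frac14$. \qed

\subsection*{Appendix A}

We collect the entries of the transition matrix used above. The product
formula for $A^{(s,n)}_{k,n}$ in \cite[Appendix B]{B1} gives
\[
 t_n=(-1)^n\frac{[N]!\,[2N-2n+1]!}{[N-n]!\,[2N-n+1]!}
\]
and, in the notation of Section~4.2, for $d\leq j$,
\[
 b_d=(-1)^d\prod_{i=0}^{d-1}\frac{[N+j+1-i]}{[2j+1-2i]\{j-i\}},\qquad
 c_d=(-1)^d\prod_{i=0}^{d-1}\frac{[j-i][m+1+i][M+1-d-i]}{[i+1]\,\gamma_i}.
\]
The $6$--$j$ symbols are $q$--Racah polynomials \cite{KR,AW}. For the entry
$A^{(s,m+d)}_{mm}$, $d\leq\min(2j,N)$, this expression, which is related to the
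Racah sum of \cite[Appendix B]{B1} by Sears' transformation, is
\begin{equation}\label{sum}
 a_d=\sum_{i=0}^d(-1)^{d-i}\qbin{M+1-i}{d}\qbin{d}{i}Z_i,\qquad
 Z_i=\prod_{k=0}^{i-1}\frac{[j-k][N+j+1-k]}{\gamma_k}.
\end{equation}
The binomial coefficients here are built from the numbers $[x]$.
For $0\leq d<\min(2j,N)$, the three--term recursion of the $q$--Racah
polynomials \cite{AW} takes the form
\begin{equation}\label{rec}
\begin{gathered}
 y\,[M+1-2d]\,a_d=[M+1-d]\,\psi_d+[d]\,\psi_{d-1},\\
 \psi_d=\frac{\gamma_d}{[M-2d]}\bigl([M+1-d]\,a_d+[d+1]\,a_{d+1}\bigr).
\end{gathered}
\end{equation}

\subsection*{Appendix B}

\begin{lem}
Let $j\geq3$, $m\geq2$, and $\ell>\max(2N,M+2)$. Then the relations (R1)--(R7)
and (A)--(D) cannot hold simultaneously.
\end{lem}

\proof Suppose that they hold. Since $a\neq0$ by (C), all factors in (A)--(D)
are nonzero. By (R3), $q$ is a root of a Laurent polynomial with integer
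coefficients whose extreme coefficients are $\pm1$. So $q$ is an algebraic unit.
Extend the $2$--adic valuation to a valuation $\nu$ of $\overline{\mathbb Q}$,
with $\nu(2)=1$. Let $\rho$ be the order of $q$ in the residue field; it is odd.
Unless a modulus is indicated, congruences between indices are taken modulo
$\rho$, where $2$ is invertible.

For $x\in\mathbb Z$ or $x\in s+\mathbb Z$, with the meaning of $q^s$ fixed in
Section~4.2, put
\[
 \vv x=\nu(q^{2x}-1),\qquad \vv x'=\nu(q^{2x}+1),\qquad
 \alpha=\vv\rho,\qquad \beta=\vv\rho' .
\]
Then $\nu([x])=\vv x-\vv1$ and $\nu(\{x\})=\vv x'$. We will use the following
elementary facts without comment.
\begin{itemize}
\item Each of $\vv x$, $\vv x'$ is positive if and only if $x\equiv0$.
\item $\vv{2x}=\vv x+\vv x'$. Either $\vv x=\vv x'\leq1$, or the smaller of
 the two equals $1$.
\item $\vv{x\pm z}\geq\min(\vv x,\vv z)$ and
 $\vv{x\pm z}'\geq\min(\vv x',\vv z)$, with equality when the two arguments
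 of the minimum differ.
\item For integers $x\equiv0$, the value $\vv x$ depends only on the power of
 $2$ dividing $x$, and it strictly increases with this power as long as it is
 finite. For odd $x\equiv0$ we have $\vv x=\alpha$ and $\vv x'=\beta$.
\end{itemize}
If $\rho>1$, then (R7) implies that $\delta\equiv0$, or $\mu\equiv-1$, or
$M\equiv1$. By (R1) and (R2), the first two possibilities give
$(s,j)\equiv(0,0)$, $(0,-1)$ or $(-1,-1)$. So the cases below are exhaustive.

\case{Case 1: $\rho>1$ and $(s,j)\equiv(0,0)$, or $\rho=1$ and $N$, $j$ are
even.} By (R5), $\vv\mu=\vv\delta+\vv j'>\vv\delta$. Hence
$\vv N=\vv{2j}=\vv\delta$. Moreover, $\vv{\mu-1}=\vv{M-1}=\vv1$ and
$\vv{\mu+1}'=\vv1'$; for $\rho=1$ we use here that $\vv\mu>\vv N\geq\alpha+\beta$.
Now (R7) gives $0=1$.

\case{Case 2: $\rho>1$ and $(s,j)\equiv(0,-1)$.} By (R1) and (R2),
$\vv{\mu+1}=\vv s$ and $\vv{j+1}=\vv N$. The latter implies
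$\vv{\mu+1}'=\vv s'$. Then (R6) gives $\vv{2j-1}=2\vv s>0$, so $\rho=3$ and
$\vv s=\alpha/2$. By (R4), $\vv{N+j+1}=\vv N+\alpha/2$. This exceeds $\vv N$,
so it is at least $\vv{2N}$. Thus $\vv N'\leq\alpha/2<\vv N$, whence $\vv N'=1$
and $\alpha\geq2$. On the other hand, $\vv s\leq\vv s'$ gives $\vv s\leq1$.
So $\alpha=2$.

Since $N$ and $j+1$ have the same parity, $\vv{m+2}=2$. From (C), and from the
product of (A) and (D), we obtain
\[
 \nu(a)=\vv N-1-\vv{j-2}',\qquad \nu(a)=2\vv N-2-\vv{j-2}.
\]
Hence $\vv{j-2}-\vv{j-2}'=\vv N-1>0$. Therefore $\vv{j-2}'=1$ and
$\vv{j-2}=\vv N=\vv{j+1}$. This is impossible, since $j-2$ and $j+1$ have
opposite parities.

\case{Case 3: $\rho>1$ and $(s,j)\equiv(-1,-1)$.} If $\rho\geq5$, then (A) and
(D) show that both $1+a$ and $a$ have positive valuation, which is absurd.

Let $\rho=3$. By (R2), $\vv{s+1}=\vv\delta+\vv{j+1}$, so
$\vv\delta=\vv{\mu+2}=\vv{j+1}\geq\alpha$. By (R7), $\vv{\mu-1}=2\vv\delta-1$.
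By (A), $\nu(1+a)=2\vv\delta-\alpha>0$, so $\nu(a)=0$. Then (D) gives
$\vv{j-2}=1+2\vv\delta-\alpha>\alpha$. Hence $j$ is even, and
\[
 \vv\delta=\alpha,\qquad \vv{j-2}=\alpha+1,\qquad \vv{s+1}=2\alpha,\qquad
 \vv{\mu-1}=2\alpha-1 .
\]
As $\mu-1=(s+1)+(j-2)$, we also have $\vv{j-2}=2\alpha-1$. Thus $\alpha=2$.

Write $X\approx X'$ if $\nu(X/X'-1)\geq2$. We have just seen that $a\approx-1$.
Relations (R7), (A), (C), (D) are unchanged if the sign of $q^s$ or of $q^j$ is
reversed. So we may assume that $q^{s+1}\approx q^{j-2}\approx1$. Each factor of
valuation zero can then be replaced by its value at $(s,j)=(-1,2)$. Since
$\nu([3])=2$, we have $[2]^2\approx1$ and $\{2\}\approx[5]\approx-1$. The other
factors satisfy
\begin{gather*}
 [N+j]\approx[j-2],\qquad [2j-1]\approx[3],\qquad \{j-2\}\approx2,\\
 [\delta][\mu+2]=[s+1]^2-[j+1]^2\approx-[3]^2,\qquad
 [\delta]^2/[\mu-1]\approx2[2].
\end{gather*}
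Here we used $\vv{N+2}=5$, $\vv{2j-4}=4$, $\nu([j+1]/[3]-1)\geq1$, and (R7).
Now the product of (A) and (D) gives $a\approx2[2][3]/[j-2]$, while (C) gives
$a\approx-[j-2]/(2[2][3])$. So $a^2\approx-1$, contrary to $a\approx-1$.

\case{Case 4: $M\equiv1$, $\delta\not\equiv0$, $\mu\not\equiv-1$.}
Here $\rho\geq5$ and $N\equiv1-2j$. By (R7), $\vv{M-1}=1$. Relation (R5)
excludes $j\equiv0$. Then (R4) gives $\vv{N+j+1}=\vv N$, which excludes
$j\equiv2$ and $2j\equiv1$. Relation (R2) excludes $2j\equiv3$.

Suppose that $j\not\equiv1$. Then $\nu(Z_1)=\nu(Z_2)=0$ and $\nu(Z_3)\leq0$.
In (\ref{sum}) with $d=3$, the terms with $i<3$ contain the factor $[M-1]$.
So $a/Z_3$ has residue $1$. On the other hand, by (C),
\[
 \frac a{Z_3}=\frac{[N][N-1][N-2]}{[2j+1][2j-3][2j-4]} .
\]
Hence $\vv{N-2}=\vv{2j+1}$. If this value is positive, then $N$ is odd and $M-1$
is even. In any case $\vv{M-1}>\vv{2j+1}$, so $[N-2]/[2j+1]$ has residue $1$.
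Therefore $[2j][2j-1]-[2j-3][2j-4]=[3][4j-4]$ has residue $0$, which is false.

Suppose that $j\equiv1$. Then $N\equiv-1$, and (R3) forces $\rho=5$.
By (A), (B), (C),
\[
 \nu(1+a)=\vv{\mu-3}'-\vv{2j-2},\quad \nu(1-a)=\vv{\mu+2}-\vv{2j-2},\quad
 \nu(a)=\vv{N+j}-\vv{j-1}' .
\]
We have $\min(\vv{\mu-3}',\vv{\mu+2})\leq\vv5'=\beta<\vv{2j-2}$. So one of the
first two valuations is negative, and then all three coincide. This gives
$\vv{N+j}+\vv{j-1}\leq\beta$. Hence $\beta\geq2\alpha$, so $\alpha=1$, and both
$N+j$ and $j-1$ are odd. Their sum $M-1$ is even, contrary to
$\vv{M-1}=1=\alpha$.

\case{Case 5: $\rho=1$, $N$ is odd.} For $x\in s+\mathbb Z$, the values $\vv x$
and $\vv x'$ do not depend on $x$, and their sum is $\alpha$. By (R1), $m$ is odd,
so $j$ is even. By (R6), $\vv{2j}=\vv{N-1}$, so $N\equiv1\pmod4$. By (A),
$\nu(1+a)=-\beta$, hence $\nu(a)=-\beta$. Now (R4) and (C) give
\[
 \vv{N+j+1}=\alpha+\vv j',\qquad \vv{N+j-1}=\alpha+\vv{j-2}' .
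\]
One of $j$, $j-2$ is congruent to $2$ modulo $4$. The corresponding equation
gives $\vv4\leq\alpha+\vv2'$, whereas $\vv4=\alpha+\beta+\vv2'$.

\case{Case 6: $\rho=1$, $N\equiv0\pmod4$, $j$ is odd.} Here $\vv\delta$ and
$\vv{s+1}$ both equal $\alpha$ if $\varepsilon=1$, and both equal $\beta$ if
$\varepsilon=-1$. By (R2), $\vv{j+1}=\vv N$, so $\vv{\mu+1}'=\vv s'$. Then (R7)
becomes $2\vv\delta=1+2\beta+\vv{\mu-1}+\vv s$. This clearly fails for
$\varepsilon=-1$. It fails for $\varepsilon=1$ because then
$\vv{\mu-1},\vv s\geq\alpha$.

\case{Case 7: $\rho=1$, $N\equiv2\pmod4$, $j$ is odd.} Now $\mu$ is even, so
$\vv{\mu-1}=\vv{\mu+1}$ and $\vv{\mu+1}+\vv{\mu+1}'=\alpha+\beta$.
Relations (R6) and (R7) give $\vv\mu=\vv{\mu+1}+\beta$ and
$\vv\delta=\vv\mu+\frac12$. Hence $\vv\mu=\vv N=\alpha+\beta$. By (R5),
$\vv{m+1}=\vv2+\frac12$. So $4$ divides $m+1$, and $\vv2'\leq\frac12$.
It follows that $j\equiv3\pmod4$ and $\alpha=\beta\leq\frac14$.
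By (R2), $\vv{s+1}=\vv{j+1}+\frac12>\vv4$, so $\vv{N-2}=\vv4=4\alpha$.
We also have $\vv{j-1}=\vv{m+3}=\vv{N+j+1}=2\alpha$ and $\vv{2j-2}=4\alpha$.
From (A), and from the product of (A) and (D), we obtain
\[
 \nu(1+a)=1-4\alpha+\vv{\mu-2}'>0,\qquad
 \nu(a)=\tfrac32-6\alpha+\vv{\mu+2}>0 .
\]
This contradiction completes the proof. \qed

\end{document}
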